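\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,tikz}
\usepackage[colorlinks]{hyperref}
\setlist{itemsep=1pt,topsep=3pt,parsep=0pt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\dd}{\mathinner{\ldotp\ldotp}}
\newcommand{\Occ}{\mathit{Occ}}
\newcommand{\LCE}{\operatorname{LCE}}
\newcommand{\rk}{\mathsf{rank}}
\newcommand{\key}{\mathsf{key}}
\newcommand{\pos}{\mathsf{pos}}
\newcommand{\lft}{\mathsf{left}}
\newcommand{\rgt}{\mathsf{right}}
\newcommand{\cnt}{\mathsf{count}}
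\newcommand{\lo}{\mathit{lo}}
\newcommand{\hi}{\mathit{hi}}
\newcommand{\Sync}{\mathsf{Sync}}

\title{Internal Pattern Matching Queries via Block Minima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An Internal Pattern Matching (IPM) query names two fragments $x$ and $y$ of a
text $T$, with $|y|<2|x|$, and asks where $x$ occurs in $y$. Kociumaka,
Radoszewski, Rytter, and Waleń proved that, for $T\in[0\dd\sigma)^n$, such
queries take constant time after deterministic preprocessing in
$\Oh(n/\log_\sigma n)$ time and space. We give a short proof of this theorem.

Its core is an alignment lemma. We cut the text into equal blocks and rank the
lexicographically smallest substrings that start in them. The highest bit in
which two ranks of the pattern differ is an index into a small table, and the
table tells how the pattern has to be shifted. If the two ranks are equal, the
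smallest substring itself gives the alignment. This replaces the recompression,
the hierarchy of synchronizing sets, the runs, and the general deterministic
dictionaries of the original proof. We use without proof only the periodicity
lemma, suffix arrays with range minimum queries, and fusion trees.
\end{abstract}

\section{Introduction}

An \emph{internal query} is an instance of a string problem whose inputs are
fragments of one text $T$, known in advance. Two endpoints describe a fragment,
so one can hope for constant query time. Such queries mostly serve as
subroutines of other algorithms, which makes the construction time as important
as the query time. The classic example is the Longest Common Extension (LCE)
query~\cite{LV88}. This paper concerns the internal version of exact pattern
matching, which joins LCE queries among the primitives of the \texttt{PILLAR}
model~\cite{CKW20}.

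The text has length $n$, and its letters are integers in $[0\dd\sigma)$, where
$2\le\sigma\le n^{\Oh(1)}$. We work in the word RAM with words of
$\omega\ge\log n$ bits and measure space in words. The \emph{packed
representation} of $T$ spends $\lceil\log\sigma\rceil$ bits per letter, so it
takes $\Oh(n/\log_\sigma n)$ words. Every algorithm below is deterministic.

\subsection{Internal Pattern Matching (IPM) Queries}

\begin{center}
\fbox{\begin{minipage}{0.94\textwidth}
\textsc{IPM Queries}\\
For fragments $x,y$ of $T$ with $|y|<2|x|$, return the starting positions of all
occurrences of $x$ inside $y$.
\end{minipage}}
\end{center}

The answer fits in constant space because of the following well-known fact,
whose proof we recall in Section~\ref{sec:prelim}.

\begin{fact}[\cite{BG95,PR98}]\label{fct:ap}
If $|y|<2|x|$, then the positions at which $x$ occurs in $y$ are the terms of
one arithmetic progression.
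\end{fact}

We give a new proof of the main theorem of~\cite{KRRW24}.

\begin{theorem}[Kociumaka, Radoszewski, Rytter, and Waleń]\label{thm:main}
From the packed representation of any text $T\in[0\dd\sigma)^n$, one can build
in $\Oh(n/\log_\sigma n)$ time a data structure of size $\Oh(n/\log_\sigma n)$
that answers \textsc{IPM Queries} in $\Oh(1)$ time.
\end{theorem}

\subsection{Earlier Work}

The first constant-time solution~\cite{KRRW15} took $\Oh(n)$ space and had a
randomized construction. Kociumaka's thesis~\cite{Koc18} derandomized it, and
the bounds of Theorem~\ref{thm:main} were reached in~\cite{KRRW24}. That proof
selects samples of every length consistently across the text. To this end, it
develops a restricted form of recompression~\cite{Jez16}, derives from it
$\Theta(\log n)$ synchronizing sets~\cite{KK19}, and stores the samples in
deterministic dictionaries~\cite{Ruz08} and fusion trees. Highly periodic
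patterns have a separate data structure, based on runs~\cite{KK99} and their
Lyndon roots~\cite{CIKRRW14}. For small alphabets, the proof also imports three
results of Kempa and Kociumaka~\cite{KK19} on packed texts, concerning
synchronizing sets, runs, and LCE queries.

Later work also relies on local consistency. Ellert and Kociumaka~\cite{EK26}
speed up restricted recompression and the resulting hierarchy on packed texts.
IPM queries in small space~\cite{BCS24} use partitioning sets, and those in
compressed and dynamic texts~\cite{DK25} use recompression.

\subsection{Technical Contributions}

We first obtain $\Oh(n)$ space and construction time, without building any
sparse consistent set of positions. We then reduce the packed case to this one.

\paragraph{Alignment by Block Minima.}
For a pattern of length $\Theta(d)$, cut the text into blocks of length $d$.
Take the smallest length-$2d$ substring starting in each block, and rank these
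minima. Let $\hi$ be the rank for a block inside the pattern, and let $\lo$ be
the least rank among this block and its two neighbors. An occurrence of the
pattern is cut into blocks differently, but two of its adjacent blocks have
least rank $\nu\in[\lo\dd\hi]$. If $\lo<\hi$, then $\nu$ and the \emph{index} of
the highest bit in which $\lo$ and $\hi$ differ determine a threshold between
$\lo$ and $\hi$. The nearest substring below this threshold lies at the same
place in the pattern and in the occurrence. A block therefore has to be ready
for only $\Oh(\log n)$ thresholds, and the tables for all powers of two
$d>\log n$ have total size $\Oh(n)$. If $\lo=\hi$, the minima themselves
coincide. No test for periodicity is needed. This argument
(Section~\ref{sec:long}) is the new part of the paper. Patterns of length
$\Oh(\log n)$ are handled with bitmasks (Section~\ref{sec:short}).

The ingredients have earlier sources. Smallest substrings of windows are
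\emph{minimizers}~\cite{SWA03,RHHMY04}, and~\cite{KRRW15} applies this idea with
a random order. Breaking symmetry by the index of a differing bit comes from
deterministic coin tossing~\cite{CV86}, and our threshold is the
\emph{2-fattest} number of an interval, known from z-fast tries~\cite{BBPV09}.
In a periodic region, the minimum plays the role of a Lyndon
root~\cite{CIKRRW14}.

\paragraph{IPM Queries in Texts over Small Alphabets.}
Section~\ref{sec:packed} follows the reduction of~\cite{KRRW24}: it cuts $T$ at
the positions of one synchronizing set and turns the pieces into letters. We
build this set by a variant of the greedy method of~\cite{Koc18,KK19}, with a
full proof. Candidate occurrences are verified by comparing $\Oh(1)$ machine
words, so neither runs nor a separate LCE data structure for packed texts are
needed.

\section{Strings and Periodicity}\label{sec:prelim}

\subsection{Notation and Standard Tools}

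We write $[i\dd j)=\{i,\ldots,j-1\}$, and similarly for the other kinds of
intervals. The fragment $T[i\dd j)$ spells the string $T[i]\cdots T[j-1]$. Two
fragments \emph{match}, written $\cong$, if they spell the same string. The set
of positions at which a string $x$ occurs in $T$ is $\Occ(x)$.

Throughout, a query consists of the pattern $x=T[i\dd i+m)$ and the interval $J$
of starting positions of the length-$m$ fragments inside $y$. Thus $|J|\le m$,
and the answer is $\Occ(x)\cap J$. We store an arithmetic progression as its two
smallest terms and its largest term. Fact~\ref{fct:ap} gives the following.

\begin{observation}\label{obs:merge}
To answer a query, it suffices to find $\Oh(1)$ arithmetic progressions that are
contained in $\Occ(x)$ and cover $\Occ(x)\cap J$: intersect them with $J$, and
take the two smallest elements and the largest element of the union.
\end{observation}

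Let $\rk(j)$ be the lexicographic rank of $T[j\dd n)$ among the suffixes of $T$,
and let $\LCE(j,j')$ be the length of the longest common prefix of $T[j\dd n)$
and $T[j'\dd n)$.

\begin{proposition}[Suffix arrays and range minima~\cite{KSB06,BF00}]\label{prp:sa}
After $\Oh(n)$-time preprocessing, each of the following takes $\Oh(1)$ time:
computing $\rk(j)$, answering an LCE query in $T$ or in its reverse, and finding
the position of least rank in a given interval.
\end{proposition}

\begin{proposition}[Fusion trees~\cite{FW93,PT14}]\label{prp:fusion}
A set of $k=\Oh(\log n)$ integers from $[0\dd n)$ can be preprocessed in
$\Oh(k)$ time and space so that the number of its elements below a given integer
is found in $\Oh(1)$ time.
\end{proposition}

One LCE query tests whether $x$ occurs at a given position. A table of size
$\Oh(\sqrt n)$ finds the highest and the lowest set bit of an $\Oh(\log n)$-bit
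integer in $\Oh(1)$ time.

\subsection{Periodic Structures}

A positive integer $p\le|w|$ is a \emph{period} of a string $w$ if $w[j]=w[j+p]$
for all $j\in[0\dd|w|-p)$.

\begin{lemma}[Periodicity lemma~\cite{FW65}]\label{lem:fw}
A string of length at least $p+p'$ with periods $p$ and $p'$ has period
$\gcd(p,p')$.
\end{lemma}

A string with period $p$ is a substring of a power of any of its length-$p$
substrings. Hence, if strings with periods $p$ and $p'$ share a substring of
length at least $p+p'$, both have period $\gcd(p,p')$. We use this in two ways.

\begin{corollary}\label{cor:fw}
Let $f$ and $f'$ be fragments with periods $p$ and $p'$.
\begin{enumerate}[label=(\alph*)]
\item If they overlap in at least $p+p'$ positions, then their union has period
$\gcd(p,p')$.
\item If $|f|=|f'|$ and their first $p+p'$ letters agree, then $f\cong f'$.
\end{enumerate}
\end{corollary}

\begin{proof}[Proof of Fact~\ref{fct:ap}]
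Let $j$, $j+p$, and $j+p+p'$ be consecutive occurrences, so $p+p'<|x|$. The first
two cover a fragment with period $p$, and the last two cover a fragment with
period $p'$. These overlap in $|x|$ positions, so their union has period
$g=\gcd(p,p')$. Then $x$ occurs at $j+g$ and at $j+p+g$, which forces $p=g=p'$.
\end{proof}

The next lemma extends many occurrences of a part of the pattern at once. It is
a standard argument; \cite{KRRW24} uses a similar one for periodic progressions.

\begin{lemma}\label{lem:extend}
Let $z=x[o\dd o+|z|)$, and let $A\subseteq\Occ(z)$ be an arithmetic progression
with difference $p\le|z|$. Then $\Occ(x)\cap\{e-o:e\in A\}$ is an arithmetic
progression, and it can be computed in $\Oh(1)$ time using
Proposition~\ref{prp:sa}.
\end{lemma}

\begin{proof}
If $|A|\le1$, test directly. Otherwise, the occurrences of $z$ listed in $A$
cover a fragment with period $p$. With four LCE queries, extend it to a maximal
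fragment $T[\alpha\dd\beta)$ with period $p$, and extend $z$ within $x$ to a
maximal fragment $x[\alpha'\dd\beta')$ with period $p$.

Suppose that $\beta'<m$ and that $x$ occurs at $e-o$ for some $e\in A$. The
longest prefix of $T[e\dd n)$ with period $p$ ends just before $\beta$, and also
just before $e-o+\beta'$. So $\beta-\beta'$ is the only candidate, and we test
it. Symmetrically, if $\alpha'>0$, the only candidate is $\alpha-\alpha'$. In
the remaining case, $x$ has period $p$. As $|z|\ge p$, it then occurs at $e-o$
exactly when $\alpha\le e-o$ and $e-o+m\le\beta$.
\end{proof}

\section{IPM Queries with Short Patterns}\label{sec:short}

In this section and the next, $b=\lfloor\log n\rfloor+1$, and the data structure
of Proposition~\ref{prp:sa} is available.

\begin{proposition}\label{prp:short}
After $\Oh(n)$-time preprocessing, \textsc{IPM Queries} with $m<12b$ can be
answered in $\Oh(1)$ time.
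\end{proposition}

\begin{proof}
Let $B=12b$. The interval $J$ lies in one of the $\Oh(1+n/B)$ \emph{regions}
$[kB\dd(k+2)B)\cap[0\dd n)$. One scan of the suffix array sorts the positions of
every region by rank. For a region with sorted positions $j_0,\ldots,j_{t-1}$,
we store their ranks as in Proposition~\ref{prp:fusion}, together with the sets
\begin{align*}
P_r&=\{j_0,\ldots,j_{r-1}\} &&\text{for }r\in[0\dd t],\\
L_\ell&=\{0,t\}\cup\{r\in[1\dd t):\LCE(j_{r-1},j_r)<\ell\} &&\text{for }\ell\in[1\dd B).
\end{align*}
Each set is a bitmask of $\Oh(b)$ bits. Both families are increasing, so they are
built incrementally in $\Oh(B)$ time per region, after bucketing the indices $r$
by their LCE values.

The suffixes starting with $x$ occupy an interval of ranks that contains
$\rk(i)$. Let $\rho$ be the number of positions in the region with rank below
$\rk(i)$. If $x$ occurs in the region at all, it occurs at $j_{\rho-1}$ or at
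$j_\rho$, and we test both. Given an occurrence $j_r$, find the consecutive
elements $r'\le r<r''$ of $L_m$. The occurrences in the region are exactly
$P_{r''}\setminus P_{r'}$. We mask out the positions outside $J$ and read the two
lowest set bits and the highest one.
\end{proof}

\section{IPM Queries with Long Patterns}\label{sec:long}

We build one component for each power of two $d$ with $b\le d\le n/6$. It serves
the patterns with $6d\le m<12d$, so together the components cover all $m\ge12b$.
Fix such a $d$. Intervals of positions are implicitly clipped to $[0\dd n)$.

\subsection{Block Minima and Thresholds}

The \emph{key} of a position $j$ is the string $\key(j)=T[j\dd\min(j+2d,n))$.
Keys are ordered lexicographically. A \emph{grid point} is a multiple $c$ of $d$
in $[0\dd n)$, and its \emph{block} is $[c\dd c+d)$. Take the smallest key of each
block, and let
\[Z_0\prec Z_1\prec\cdots\prec Z_{K-1}\]
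be the distinct strings obtained; note that $K<2^b$. Define $\mu(c)$ so that
$Z_{\mu(c)}$ is the smallest key in the block of $c$. For $c>0$, put
$\nu(c)=\min(\mu(c-d),\mu(c))$, so that $Z_{\nu(c)}$ is the smallest key in
$[c-d\dd c+d)$.

For a $b$-bit integer $\nu$ and $h\in[0\dd b)$, define the \emph{threshold}
\[\theta(\nu,h)=2^{h+1}\lfloor\nu/2^{h+1}\rfloor+2^h.\]
It keeps the bits of $\nu$ above $h$, sets bit $h$, and clears the lower bits.

\begin{observation}\label{obs:bit}
Let $\lo<\hi$, and let $h$ be the highest bit in which they differ. Then
$\theta(\nu,h)$ has the same value $\theta$ for all $\nu\in[\lo\dd\hi]$, and
$\lo<\theta\le\hi$.
\end{observation}

Indeed, all these $\nu$ agree above bit $h$, and bit $h$ is $0$ in $\lo$ and $1$
in $\hi$. For example, $\lo=1001_2$ and $\hi=1101_2$ give $h=2$ and
$\theta=1100_2$.

\begin{construction}\label{cons:table}
For each grid point $c$, store $\mu(c)$ and a position $\pos(c)$ in its block
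with key $Z_{\mu(c)}$. If $c>0$, also store
\[A(c)=\{j\in[c-d\dd c+d):\key(j)=Z_{\nu(c)}\}\]
and, for each $h\in[0\dd b)$ with $\theta(\nu(c),h)<K$, the positions
\begin{align*}
\rgt(c,h)&=\min\{j\in[c\dd c+2d):\key(j)\prec Z_{\theta(\nu(c),h)}\},\\
\lft(c,h)&=\max\{j\in[c-2d\dd c):\key(j)\prec Z_{\theta(\nu(c),h)}\},
\end{align*}
whenever they exist.
\end{construction}

A key shorter than $2d$ belongs to just one position. Hence, by
Fact~\ref{fct:ap}, $A(c)$ is a singleton or an arithmetic progression with
difference less than $2d$.

The following lemma shows that these tables recover the shift between matching
fragments; see Figure~\ref{fig:align}.

\begin{lemma}[Alignment]\label{lem:align}
Let $a$ be a grid point, and let
$T[a-d\dd a+4d)$ and $T[a+\delta-d\dd a+\delta+4d)$ be matching fragments of $T$.
Let $c$ be the grid point in $[a+\delta\dd a+\delta+d)$, and put
\[\hi=\mu(a),\qquad \lo=\min(\mu(a-d),\mu(a),\mu(a+d)).\]
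\begin{enumerate}[label=(\alph*)]
\item If $\lo=\hi$, then $\nu(c)=\hi$ and $\pos(a)+\delta\in A(c)$.
\item If $\lo<\hi$ and $h$ is the highest bit in which they differ, then
\[\delta=\rgt(c,h)-\rgt(a,h)\qquad\text{or}\qquad\delta=\lft(c,h)-\lft(a,h).\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\key(j+\delta)=\key(j)$ for every $j\in[a-d\dd a+2d)$. So the smallest
keys in the three nested intervals
\[[a+\delta\dd a+\delta+d)\;\subseteq\;[c-d\dd c+d)\;\subseteq\;[a+\delta-d\dd a+\delta+2d)\]
are $Z_{\hi}$, $Z_{\nu(c)}$, and $Z_{\lo}$, respectively. Thus
$\lo\le\nu(c)\le\hi$. This proves (a), because $\pos(a)+\delta$ lies in the
innermost interval and has key $Z_{\hi}$.

For (b), note that also $\lo\le\nu(a)\le\hi$. By Observation~\ref{obs:bit},
$\theta(\nu(c),h)=\theta(\nu(a),h)=\theta$ for some $\theta\in(\lo\dd\hi]$. Call
a position \emph{low} if its key is smaller than $Z_\theta$. The block of $a$ has
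no low position, but one of its two neighbors has one.

Suppose that $[a+d\dd a+2d)$ has a low position, and let $r$ be the first one.
Then $\rgt(a,h)=r$. Moreover, $r+\delta$ is low and $[a+\delta\dd r+\delta)$ has
no low position. The latter interval contains $c$, and $r+\delta<c+2d$, so
$\rgt(c,h)=r+\delta$.

Otherwise, let $\ell$ be the last low position in $[a-d\dd a)$. Then
$\lft(a,h)=\ell$. Moreover, $\ell+\delta$ is low and
$(\ell+\delta\dd a+\delta+d)$ has no low position. The latter interval contains
$c$, and $\ell+\delta\ge c-2d$, so $\lft(c,h)=\ell+\delta$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[xscale=1.05,yscale=0.65,font=\small]
\fill[black!12] (3,0) rectangle (6,0.8);
\draw (0,0) rectangle (9,0.8);
\draw (3,0)--(3,0.8) (6,0)--(6,0.8);
\foreach \x in {0.6,6.7,8.3} \node at (\x,0.4) {$\bullet$};
\draw[thick] (4.2,0)--(4.2,1.1) node[above] {$c$};
\draw[-latex] (4.2,0.4)--(6.55,0.4);
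\node[above] at (3,1) {$a+\delta$};
\node[above] at (6.7,0.9) {$\rgt(c,h)$};
\draw[|-|] (3,-0.5)--(6,-0.5) node[right] {$Z_{\hi}$};
\draw[|-|] (1.2,-1.2)--(7.2,-1.2) node[right] {$Z_{\nu(c)}$};
\draw[|-|] (0,-1.9)--(9,-1.9) node[right] {$Z_{\lo}$};
\end{tikzpicture}
\caption{The three blocks around $a$, shifted by $\delta$, and the nested
intervals with their smallest keys. Dots are low positions. The shaded part has
none, so the next low position is the same wherever $c$ falls in it.}
\label{fig:align}
\end{figure}

\subsection{Implementation of the Data Structure}

\begin{lemma}\label{lem:build}
Construction~\ref{cons:table} can be carried out in $\Oh(n\sqrt{b/d})$ time and
space.
\end{lemma}

\begin{proof}
Two keys are compared with one LCE query. The position of least rank in an
interval has the smallest key there. So we can compute $\pos(c)$, and test whether
an interval has a key smaller than (or at most) a given key, in $\Oh(1)$ time.
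We show that each of the $\Oh(n/d)$ grid points costs $\Oh(b+\sqrt{bd})$ time,
which is $\Oh(\sqrt{bd})$ since $d\ge b$.

Merge-sorting the block minima gives $\mu$ and a position for each $Z_t$, in
$\Oh(b)$ time per grid point. Three binary searches give the first, second, and
last element of $A(c)$ in $\Oh(b)$ time.

To compute $\rgt(c,\cdot)$, process the thresholds in decreasing order. This
order lists the $0$-bits $h$ of $\nu(c)$ from high to low, and then its $1$-bits
from low to high. The answers can only move right, so one pointer sweeps
$[c\dd c+2d)$. Let $s=\lceil\sqrt{d/b}\,\rceil$. For each threshold $\theta$,
advance the pointer by $s$ as long as the $s$ positions starting at it have no key
smaller than $Z_\theta$. Then advance it by single steps, fewer than $s$ of them,
to the answer. Stop when the pointer leaves the interval. The sweep takes
$\Oh(d/s+bs)=\Oh(\sqrt{bd})$ time. The values $\lft(c,\cdot)$ are symmetric.
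\end{proof}

\subsection{Answering Queries}

\noindent\textbf{Algorithm} for $x=T[i\dd i+m)$ with $6d\le m<12d$
\begin{enumerate}[label=(\Alph*)]
\item Let $a$ be the first grid point with $a\ge i+d$. Compute $\lo$ and $\hi$ as
in Lemma~\ref{lem:align}.
\item List the grid points $c$ in $[\min J+a-i\dd\max J+a-i+d)$.
\item If $\lo=\hi$, then, for each listed $c$ with $\nu(c)=\hi$, apply
Lemma~\ref{lem:extend} to $z=T[\pos(a)\dd\pos(a)+2d)$ and $A(c)$.
\item If $\lo<\hi$, let $h$ be their highest differing bit. For each listed $c$,
test whether $x$ occurs at $i+\rgt(c,h)-\rgt(a,h)$ and at
$i+\lft(c,h)-\lft(a,h)$, skipping undefined values.
\item Merge the results using Observation~\ref{obs:merge}.
\end{enumerate}

\paragraph{Correctness.}
Only true occurrences are reported. Since $a<i+2d$ and $m\ge6d$, the pattern
contains $T[a-d\dd a+4d)$. If $x$ occurs at $j\in J$, then Lemma~\ref{lem:align}
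applies with $\delta=j-i$, and its grid point $c$ is listed in step~(B). Hence $j$
is found in step~(C) or~(D).

\paragraph{Complexity.}
As $|J|<12d$, at most $13$ grid points are listed, and each takes $\Oh(1)$ time.
The bounds of Lemma~\ref{lem:build} form a geometric series over the powers of two
$d\ge b$, with sum $\Oh(n)$. Together with Proposition~\ref{prp:short}, this
proves the following.

\begin{theorem}\label{thm:linear}
For a text of length $n$ over $[0\dd n^{\Oh(1)})$, \textsc{IPM Queries} can be
answered in $\Oh(1)$ time after preprocessing in $\Oh(n)$ time and space.
\end{theorem}

\section{IPM Queries in Texts over Small Alphabets}\label{sec:packed}

Round $\sigma$ up to a power of two, which changes neither the packed
representation nor the claimed bounds. Let
$\tau=\lfloor\frac1{24}\log_\sigma n\rfloor$. If $\tau<3$, then
Theorem~\ref{thm:linear} already gives Theorem~\ref{thm:main}, so assume
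$\tau\ge3$. A fragment of length $\Oh(\tau)$ can be read in $\Oh(1)$ time. Since
$\sigma^{12\tau}\le\sqrt n$, any computation taking
$\sigma^{12\tau}\log^{\Oh(1)}n$ time fits in our budget of $\Oh(n/\tau)$.

\subsection{Synchronizing Positions}

Given a set $\Sync$ of positions, call $s\in\Sync$ an \emph{anchor} of a fragment
if the fragment contains $T[s\dd s+2\tau)$. A fragment without anchors is
\emph{free}. Let $\cnt(j)=|\Sync\cap[0\dd j)|$.

\begin{lemma}[cf.~\cite{KK19}]\label{lem:sync}
In $\Oh(n/\tau)$ time, one can list in increasing order a set
$\Sync\subseteq[0\dd n-2\tau]$ of size $\Oh(n/\tau)$, and support $\cnt$ in
$\Oh(1)$ time, so that the following hold.
\begin{description}
\item[Consistency:] Whether $j\in\Sync$ depends only on the string
$T[j\dd j+2\tau)$.
\item[Density:] Every free fragment of length at least $3\tau-1$ has a period at
most $\tau/3$.
\end{description}
\end{lemma}

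\begin{proof}
Call strings of length $\tau$ \emph{grams} and strings of length $2\tau$
\emph{windows}. A gram is \emph{periodic} if it has a period at most $\tau/3$. We
mark windows by two rules, and $\Sync$ consists of all occurrences of marked
windows. This ensures consistency.

\emph{Rule 1.} Mark a window if exactly one of its first two grams is periodic, or
exactly one of its last two grams is. Call $j$ a \emph{change} if exactly one of
the grams at $j$ and $j+1$ is periodic. Each change adds at most two positions to
$\Sync$. Changes alternate in direction, and two changes $j<j'$ from non-periodic
to periodic satisfy $j'-j>\tau/3$. Otherwise, by Corollary~\ref{cor:fw}(a), the
union of the grams at $j+1$ and $j'+1$ would have a period at most $\tau/3$,
although it contains the gram at $j'$. So this rule adds $\Oh(n/\tau)$ positions.

\emph{Rule 2.} Give each window a weight equal to its number of occurrences in
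$T$. Initially, a window is \emph{alive} if it occurs in $T$ and has no periodic
gram. Such a window has more than $\tau/3$ distinct grams, because equal grams at
distance $p\le\tau/3$ have period $p$. Let $w(g)$ be the total weight of the alive
windows containing a gram $g$, and let $w'(g)$ be the total weight of those that
start or end with $g$. If the alive windows have total weight $W>0$, then
$\sum_g w(g)\ge\tau W/3$ and $\sum_g w'(g)\le2W$. Hence some $g$ has $w(g)>0$ and
$w'(g)\le6w(g)/\tau$. Mark the alive windows that start or end with $g$, kill all
windows containing $g$, and repeat until none is alive. The killed weight totals
at most $n$, so this rule adds at most $6n/\tau$ positions.

\emph{Density.} Let $f$ be a free fragment of length $3\tau-1$. Every gram of $f$,
and every pair of consecutive grams, is at the start or at the end of one of the
$\tau$ windows of $f$. By Rule~1, either all grams of $f$ are periodic or none is.
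If none is, consider the first gram of $f$ chosen by Rule~2. All windows of $f$
are alive at that moment, so one of them gets marked, a contradiction. Thus all
grams of a free fragment of length at least $3\tau-1$ are periodic. Consecutive
grams overlap in $\tau-1\ge2\tau/3$ positions, so repeated use of
Corollary~\ref{cor:fw}(a) gives the whole fragment a period at most $\tau/3$.

\emph{Running time.} For a multiple $j$ of $\tau$, the string $T[j\dd j+3\tau)$
determines the windows at positions $[j\dd j+\tau)$. We count these $\Oh(n/\tau)$
strings in a table and derive the weights from it; the last $\Oh(\tau)$ positions
of $T$ are always treated individually. Both rules then run naively in
$\sigma^{3\tau}\tau^{\Oh(1)}$ time, as Rule~2 has at most $\sigma^\tau$ rounds.
Next, for each string of length $3\tau$, we tabulate the offsets in $[0\dd\tau)$
of its marked windows, with prefix counts. One more pass over $T$ lists $\Sync$
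and stores $\cnt(j)$ for each multiple $j$ of $\tau$. Other values of $\cnt$ take
one more lookup.
\end{proof}

\subsection{Constructing the Data Structure}

Call a fragment \emph{plain} if deleting its first and last letter leaves it free.
Its \emph{signature} consists of its length, its last letter, and its first
$3\tau+1$ letters (all of them, if there are fewer). This takes $\Oh(\log n)$
bits.

\begin{observation}\label{obs:plain}
Free fragments of equal length at least $3\tau$ match if and only if their first
$3\tau$ letters agree. Hence plain fragments match if and only if their signatures
are equal. One can test in $\Oh(1)$ time whether a given plain fragment occurs at
a given position.
\end{observation}

The first claim follows from density and Corollary~\ref{cor:fw}(b). For the last
one, a fragment matching a plain fragment is plain by consistency. So we check
plainness with $\cnt$ and then compare signatures.

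Let $\Sync=\{s_0<\cdots<s_{N-1}\}$. For $v\in[0\dd N-1)$, the \emph{phrase}
$F_v=T[s_v\dd s_{v+1}+2\tau)$ is plain. Radix-sorting the signatures in
$\Oh(N+\sqrt n)$ time gives a string $T'$ over $[0\dd N)$ such that
\[T'[v]=T'[v']\iff F_v\cong F_{v'}.\]
We store $T$, the data structure of Lemma~\ref{lem:sync}, and that of
Theorem~\ref{thm:linear} for $T'$. We also tabulate the answers for all pairs of
strings $x,y$ with $|x|<4\tau$ and $|y|<2|x|$. All of this takes $\Oh(n/\tau)$
time and space.

\subsection{Answering Queries}

If $m<4\tau$, the answer is in the table. Otherwise, we treat the two halves of
$J$ separately, so we may assume $0<|J|\le m-2\tau+1$. Let $e=\max J$ and
$r=\cnt(e)$. Then
\begin{equation}\label{eq:common}
j\le e\le j+m-2\tau\qquad\text{for every }j\in J.
\end{equation}
Two $\cnt$ queries find the anchors of $x$.

\paragraph{Case 1: $x$ is free.}
Its occurrences are free too. By~\eqref{eq:common}, for $j\in J$, the fragment
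$T[j\dd j+m)$ is free exactly when $s_{r-1}<j$ and $j+m-2\tau<s_r$, where a
condition on a non-existent position is dropped. These $j$ form an interval $J'$;
if it is empty, so is the answer. By Observation~\ref{obs:plain}, the answer is
$\Occ(x[0\dd3\tau))\cap J'$. The union of the fragments $T[j\dd j+m)$ over
$j\in J'$ is free, so it has a period $p\le\tau/3$. The answer is therefore closed
under those shifts by $\pm p$ that stay in $J'$. Its two smallest elements lie
among the first $\tau$ positions of $J'$, and its largest element lies among the
last $\tau$. Two table lookups with pattern $x[0\dd3\tau)$ find them.

\paragraph{Case 2: $x$ has anchors $s_u,\ldots,s_{u+q}$.}
Let $o=s_u-i$ and $X=T'[u\dd u+q)$. The \emph{head} $T[i\dd s_u+2\tau)$ and the
\emph{tail} $T[s_{u+q}\dd i+m)$ are plain, and together with the phrases
$F_u,\ldots,F_{u+q-1}$ they cover $x$. Call $v\in[0\dd N-q)$ \emph{good} if
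\begin{enumerate}[label=(\roman*)]
\item $T'[v\dd v+q)\cong X$,
\item the head occurs at $s_v-o$, and
\item the tail occurs at $s_{v+q}$.
\end{enumerate}
If $v$ is good, then $x$ occurs at $s_v-o$. Conversely, let $x$ occur at $j$. By
consistency, the anchors of this occurrence are the shifted anchors of $x$, so
$v=\cnt(j)$ is good and $j=s_v-o$. If also $j\in J$, then by~\eqref{eq:common} the
$r-v$ elements of $\Sync\cap[j\dd e)$ are among its $q+1$ anchors. Thus it
suffices to find the good indices in
\[V=[r-q-1\dd r]\cap[0\dd N-q).\]

Conditions (ii) and (iii) are tested in $\Oh(1)$ time by
Observation~\ref{obs:plain}. If $q=0$, then (i) is void and $|V|\le2$, so we test
each index. If $q\ge1$, we split $V$ into at most three intervals of size at most
$q$ and ask an IPM query in $T'$ for each. A query returns the indices
$v_0<\cdots<v_k$ of its interval that satisfy (i). If there are at most two, we
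test them. Otherwise, they form an arithmetic progression with difference $p<q$,
and the next lemma applies.

\begin{lemma}\label{lem:three}
The positions $s_{v_0},\ldots,s_{v_k}$ form an arithmetic progression, and either
all of $v_1,\ldots,v_{k-1}$ are good or none is.
\end{lemma}

\begin{proof}
For $t<k$, we have $T'[v_t\dd v_{t+1})\cong X[0\dd p)$, so
$s_{v_{t+1}}-s_{v_t}=s_{u+p}-s_u$. For $0<t<k$, the neighboring occurrences of $X$
give
\[T'[v_t-1]=X[p-1]\qquad\text{and}\qquad T'[v_t+q]=X[q-p].\]
These two letters decide whether $v=v_t$ is good. Indeed, the head has only one
anchor, so its occurrence at $s_v-o$ would have to start after $s_{v-1}$. Thus
(ii) holds exactly when the head matches a suffix of $F_{v-1}$. Likewise, (iii)
holds exactly when the tail matches a prefix of $F_{v+q}$.
\end{proof}

It remains to test $v_0$, $v_1$, and $v_k$. This yields the positions $s_v-o$ for
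all good $v\in V$ as $\Oh(1)$ arithmetic progressions, which
Observation~\ref{obs:merge} turns into the answer.

Every case takes $\Oh(1)$ time, and the preprocessing takes
$\Oh(n/\tau)=\Oh(n/\log_\sigma n)$ time and space. This proves
Theorem~\ref{thm:main}.\qed

\end{document}
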